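\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\LLL}{\log\log\log}

\begin{document}

\title[Quenched localisation in Sinai's random walk]{Quenched localisation in Sinai's random walk:\\ the exact number of intervals and sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small a set can carry Sinai's random walk at all large times, in almost every environment. Our main result is a series test for the exact number $N$ of intervals of length $r(n)$ that are needed at time $n$. Every $N\in\{2,3,\ldots\}$ occurs: if $r(n)=(\log\log n)^\beta$, then $N=2+\lfloor 2/\beta\rfloor$. We also find the sharp length at which one interval becomes sufficient, and show that $k(n)$ sites suffice if and only if $k(n)/\LLL n\to\infty$. The proofs rest on an almost-sure version of the localisation theorem of Sinai and Golosov, in which the law of the walk is approximated by an explicit mixture of two Gibbs measures. The localisation results hold both for the quenched law and for the occupation measure.
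\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the localisation of Sinai's random walk in a fixed environment, at all large times. The environment is a collection $\omega=(\omega_x)_{x\in\Z}$ of i.i.d.\ random variables with law $\PP$. Given $\omega$, the walk $X=(X_n)_{n\ge0}$ starts from the origin and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Its quenched law is denoted by $P_\omega$. Writing $\rho_x=(1-\omega_x)/\omega_x$, we make the standard assumptions that, for some $\kappa>0$,
\begin{equation}\label{eq:ass}
\PP(\kappa\le\omega_0\le1-\kappa)=1,\qquad \EE\log\rho_0=0,\qquad \sigma^2:=\EE(\log\rho_0)^2>0 .
\end{equation}
The potential $V$ is defined by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. The walk is reversible with respect to
\[ \mu(x):=e^{-V(x)}+e^{-V(x-1)} . \]

We study the quenched law and the occupation measure,
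\[ q_n:=P_\omega(X_n\in\cdot\,),\qquad \xi_n:=\frac1n\sum_{s=0}^{n-1}\delta_{X_s}, \]
and $\nu_n$ stands for either of them. To account for periodicity, set $p=2$ and $\Z_n=n+2\Z$ when $\nu_n=q_n$, and $p=1$ and $\Z_n=\Z$ when $\nu_n=\xi_n$. Almost-sure statements refer to $\PP$ in the first case, and to the joint law of $(\omega,X)$ in the second.

\subsection{Localisation in Sinai's walk}

The walk localises in the valleys of $V$, which we define following Neveu and Pitman \cite{NP}. A site $b$ is an \emph{$h$-minimum} if there are $z<b<z'$ such that $V(z),V(z')\ge V(b)+h$ and $b$ is the leftmost minimiser of $V$ on $[z,z']$. The \emph{barrier} between two consecutive $h$-minima is the leftmost maximiser of $V$ between them. If $a^-<b<a^+$ are the barriers on either side of $b$, then $[a^-,a^+)$ is the \emph{$h$-valley} of $b$. We write $\mathcal V(h)$ for the $h$-valley containing the origin, and $b(h)$ for its $h$-minimum.

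Sinai \cite{Sinai} proved that $X_n-b(\log n)=o((\log n)^2)$ in probability. Golosov \cite{Golosov} showed, for the walk on the half-line, that the distance to the valley bottom is in fact tight. Corresponding results for the occupation measure are in \cite{And06,GPS}. For each $n$, these theorems discard a set of environments of small probability, and a fixed environment may be discarded infinitely often. They therefore leave open the question of how large a set $\Gamma_n$ must be in order that
\begin{equation}\label{eq:loc}
\nu_n(\Gamma_n)\to1\qquad\text{almost surely.}
\end{equation}

Croydon and Muirhead \cite{CM} studied this question for the Bouchaud trap model on the positive integers with slowly varying traps, a model whose parallels with Sinai's walk they point out. Under regularity assumptions, they found that it localises on exactly $N$ sites, where $N$ is given by a series test and can be tuned to any value in $\{2,3,\ldots\}$ through the trap distribution. They knew of no earlier model with this feature. Here we answer the question for Sinai's walk, and find that the same phenomenon is present for \emph{every} law satisfying \eqref{eq:ass}. The parameter that tunes $N$ is the spatial resolution at which the walk is observed.

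The closest earlier almost-sure results concern the occupation measure. Dembo, Gantert, Peres and Shi \cite{DGPS} proved, on the half-line, that the walk spends nearly all of its time in the two deepest valleys it has met, and that $\liminf_n(\LLL n)\max_x\xi_n(x)$ is positive and finite. For the diffusion in a Brownian potential on the whole line, Diel \cite{Diel} proved localisation on small neighbourhoods of at most four points. Andreoletti \cite{And07} showed that, infinitely often, a bounded interval carries half of the occupation measure. We know of no earlier result that determines the number or the length of the intervals needed in \eqref{eq:loc}, for either measure.

\subsection{Main results}

We begin with the almost-sure form of the theorem of Sinai and Golosov. For a finite interval $J$, let $\pi_{n,J}$ be the restriction of $\mu$ to $J\cap\Z_n$, normalised to be a probability measure. Set
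\[ h_n^\pm:=\log n\pm(\log n)^{1/3},\qquad b_n^\pm:=b(h_n^\pm),\qquad \pi_n^\pm:=\pi_{n,\mathcal V(h_n^\pm)}, \]
and write $\|\cdot\|$ for the $\ell^1$ norm.

\begin{theorem}[Two-valley localisation]\label{thm:two}
Almost surely there are $\alpha_n\in[0,1]$ such that
\[ \big\|\nu_n-\alpha_n\pi_n^--(1-\alpha_n)\pi_n^+\big\|\to0 . \]
If $b_n^-=b_n^+$, one may take $\alpha_n=1$. If $b_n^-\ne b_n^+$ and $\nu_n=q_n$, one may take
\[ \alpha_n=e^{-n/t_n},\qquad t_n:=\mu\big(\mathcal V(h_n^-)\big)\sum_{b_n^-\wedge b_n^+\le z<b_n^-\vee b_n^+}e^{V(z)} . \]
\end{theorem}

Now fix a non-decreasing function $r:\mathbb N\to[1,\infty)$, and define
\begin{equation}\label{eq:N}
N:=\min\Big\{m\in\{2,3,\ldots\}:\ \sum_{n\ge2}\frac{1}{n\log n\; r(n)^{(m-1)/2}}<\infty\Big\},
\end{equation}
with $N=\infty$ if the series always diverges. Set also
\[ \gamma:=\frac{8}{\pi^2\sigma^2},\qquad r_c(n):=\gamma(\log n)^2\LLL n . \]
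The function $r_c$ is the upper envelope of the walk found by Hu and Shi \cite{HS}. Our main result identifies $N$ as the number of localisation intervals.

\begin{theorem}[$N$-interval localisation]\label{thm:N}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $N<\infty$, then \eqref{eq:loc} holds for sets $\Gamma_n$ that depend only on $\omega$ and are unions of $N$ intervals of length $r(n)$.
\item If $\limsup r(n)/r_c(n)<1$, then almost surely there is no sequence of unions $\Gamma_n$ of a fixed number $k<N$ of such intervals with $\nu_n(\Gamma_n)\to1$.
\item If $\liminf r(n)/r_c(n)>1$, then \eqref{eq:loc} holds for a single interval of length $r(n)$ depending only on $\omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $r(n)=(\log\log n)^\beta$ for large $n$, where $\beta>0$, then
\[ N=2+\lfloor2/\beta\rfloor . \]
Thus two intervals of length $(\log\log n)^{2+\eps}$ suffice, while at length $(\log\log n)^2$ exactly three are needed. If $r(n)$ is a power of $\LLL n$, then no finite number is enough.
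\end{remark}

Part (ii) follows from a stronger fact: at arbitrarily large times, the mass is split evenly between $N$ places. Let $M_n(k)$ be the largest $\nu_n$-mass of a union of $k$ intervals of length $r(n)$.

\begin{theorem}[Mass on the most favoured intervals]\label{thm:fav}
If $\limsup r(n)/r_c(n)<1$, then almost surely, for every positive integer $k\le N$,
\[ \liminf_{n\to\infty}M_n(k)=k/N , \]
where $k/\infty=0$.
\end{theorem}

\begin{remark}
The form of \eqref{eq:N} can be explained as follows. The walk meets about one new valley in each dyadic range of $\log n$. Seen from the bottom of a valley, $V$ is a random walk conditioned to stay positive. It comes back close to its minimum beyond distance $r$ with probability of order $r^{-1/2}$; such nearly degenerate valleys are familiar in the physics literature \cite{ML}. By a Borel--Cantelli argument, $N-2$ is the largest number of well-separated returns seen in infinitely many valleys. The bottom itself, and the valley into which the walk is moving, account for two more intervals. This counting is modelled on \cite{CM}, where the clusters are formed by near-record traps.
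\end{remark}

Finally, we count sites instead of intervals. Let $\mathcal N_n(\eps)$ be the smallest cardinality of a set of $\nu_n$-mass at least $1-\eps$.

\begin{theorem}[Number of localisation sites]\label{thm:sites}
Almost surely,
\[ \lim_{\eps\downarrow0}\ \limsup_{n\to\infty}\ \frac{\mathcal N_n(\eps)}{(\log\eps)^2\,\LLL n}=\frac\gamma p . \]
Moreover, let $k(n)$ be non-decreasing. If $k(n)/\LLL n\to\infty$, then \eqref{eq:loc} holds for sets with $|\Gamma_n|\le k(n)$ that depend only on $\omega$. Otherwise, almost surely no sets with $|\Gamma_n|\le k(n)$ satisfy $\nu_n(\Gamma_n)\to1$.
\end{theorem}

\begin{remark}
We do not decide between one and two intervals when $r(n)\sim r_c(n)$, and we have not tried to relax the ellipticity in \eqref{eq:ass}. The time $t_n$ is the usual product of a mass and a resistance from the theory of metastability; see \cite{BF} for the related spectral analysis of Sinai's walk.
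\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:det} contains estimates for the walk in a deterministic potential, and Section~\ref{sec:env} contains estimates for the random potential. Since the test \eqref{eq:N} is exact, we cannot afford any loss in passing from a single valley to all the valleys at a given scale; this is the purpose of Lemma~\ref{lem:palm}. In Section~\ref{sec:loc} we prove Theorem~\ref{thm:two} and the upper bounds on the size of the localisation set. In Section~\ref{sec:fav} we prove the lower bounds, by showing that prescribed patterns occur at the bottom of infinitely many valleys.

The constants $c,C>0$ may depend on the law of $\omega_0$ and on parameters that have been fixed, but not on $n$ or on the scale $j$. We let $K\ge1$ be an integer bound for $|\log\rho_0|$.

\section{Random walks in a fixed potential}\label{sec:det}

In this section $\omega$ is deterministic, with $\kappa\le\omega_x\le1-\kappa$, so that $e^{-V(x)}\le\mu(x)\le\kappa^{-1}e^{-V(x)}$. We say that $V$ has a \emph{rise} of size $h$ on an interval if $V(z)-V(y)\ge h$ for some $y\le z$ in that interval. A \emph{fall} is defined in the same way with $y\ge z$. Each estimate below has a mirror image, which we use without comment.

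\subsection{Valleys and hitting times}

\begin{lemma}[Shape of a valley]\label{lem:shape}
Let $b$ be an $h$-minimum with $h$-valley $[a^-,a^+)$.
\begin{enumerate}[label=(\roman*)]
\item $V(a^\pm)\ge V(b)+h$, and $b$ is the leftmost minimiser of $V$ on $[a^-,a^+]$.
\item $V$ has no rise of size $h$ on $[a^-,b]$ and no fall of size $h$ on $[b,a^+]$.
\item If $V<V(b)+h$ on the closed interval between $0$ and $b$, then $b(h)=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_1<b_2$ be consecutive $h$-minima. If $V(b_2)<V(b_1)$, then $V$ reaches $V(b_1)+h$ between them, since $b_1$ is an $h$-minimum. Otherwise it reaches $V(b_2)+h$ between them, since $b_2$ is one. This gives $V(a^\pm)\ge V(b)+h$. The leftmost minimiser on $[a^-,a^+]$ is then an $h$-minimum, so it equals $b$. If $V(z)-V(y)\ge h$ with $a^-\le y<z\le b$, the leftmost minimiser on $[a^-,z]$ would be a second $h$-minimum in the valley. Falls are treated in the same way, and (iii) follows from (i).
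\end{proof}

Write $P^x_\omega$ for the law of the walk started at $x$, and $\tau_y:=\min\{s\ge0:X_s=y\}$. The next estimates are standard; compare \cite{Golosov,Zeitouni} and \cite[Section 2]{CM}.

\begin{lemma}[Hitting times]\label{lem:hit}
For $u<x<v$,
\begin{align}
P^x_\omega(\tau_u<\tau_v)&=\sum_{z=x}^{v-1}e^{V(z)}\Big/\sum_{z=u}^{v-1}e^{V(z)},\label{eq:ruin}\\
E^x_\omega(\tau_u\wedge\tau_v)&\le C(v-u)^2\max_{u\le y\le z\le v}e^{V(z)-V(y)}.\label{eq:exit}
\end{align}
For $x\ne y$,
\begin{equation}\label{eq:rev}
P^x_\omega(X_s=y)\le\mu(y)/\mu(x),\qquad P^x_\omega(\tau_y\le n)\le Cne^{V(x)-V(y)},
\end{equation}
and for $x<y<v$,
\begin{equation}\label{eq:killed}
P^x_\omega(X_s=y,\ \tau_v>s)\le P^y_\omega(\tau_x<\tau_v)\,\mu(y)/\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:ruin} is harmonic and has the correct boundary values. The expected number of visits to $y$ before $\tau_u\wedge\tau_v$ is at most $\mu(y)\sum_{z=y}^{v-1}e^{V(z)}$, which gives \eqref{eq:exit}. The first bound in \eqref{eq:rev} follows from reversibility, and the second by summing over $s\le n$. Reversibility of the chain killed at $v$ gives \eqref{eq:killed}.
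\end{proof}

\subsection{Local equilibrium}

The following lemma requires no information on where the walk is, or on how long it has been there.

\begin{lemma}[Local equilibrium]\label{lem:leq}
The following holds for $q_n$, and $P_\omega$-almost surely for $\xi_n$. We have $\|\nu_{n+2}-\nu_n\|\to0$. Moreover, for all large $n$ and every interval $J$ with $2\le|J|\le(\log n)^3$ on which $V$ oscillates by at most $\frac1{10}\log n$,
\[ \big\|\nu_n|_J-\nu_n(J)\pi_{n,J}\big\|\le n^{-1/5}. \]
\end{lemma}

\begin{proof}
Put $f=\nu_n/\mu$. We show that, for large $n$,
\begin{equation}\label{eq:grad}
|f(x+p)-f(x)|\le Cn^{-1/3}e^{V(x)},\qquad x\in\Z_n .
\end{equation}
Summing \eqref{eq:grad} along $J$ and multiplying by $\mu(J)$ then bounds the norm in the statement by $C|J|^2n^{1/10-1/3}$, as required.

Let $\nu_n=q_n$, and let $P$ be the transition matrix. Since $P^2(x,x)\ge\kappa$, we can write $P^2=\kappa I+(1-\kappa)P'$ with $P'$ stochastic. Hence $\|q_{n+2}-q_n\|$ is at most the $\ell^1$ distance between the binomial laws with parameters $(m,1-\kappa)$ and $(m+1,1-\kappa)$, where $m=\lfloor n/2\rfloor$. This is at most $Cn^{-1/2}$. On the other hand, by reversibility,
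\[ q_{n+2}((x,\infty))-q_n((x,\infty))=e^{-V(x)}\omega_{x+1}\big(f(x)-f(x+2)\big),\qquad x\in\Z_n, \]
which proves \eqref{eq:grad}.

For $\nu_n=\xi_n$ the first claim is clear. The number of steps from $x$ to $x+1$ by time $n$, minus $n\omega_x\xi_n(x)=ne^{-V(x)}f(x)$, is a martingale with increments bounded by one. So is the number of steps from $x+1$ to $x$, minus $ne^{-V(x)}f(x+1)$. By Azuma's inequality and the Borel--Cantelli lemma, all these martingales are eventually bounded by $n^{2/3}$, simultaneously for all $x$ (they vanish if $|x|>n+1$). The two numbers of steps differ by at most one, and \eqref{eq:grad} follows.
\end{proof}

\section{The random potential}\label{sec:env}

\subsection{Preliminary results: survival and confinement}

Let $S$ be a random walk whose steps are distributed as $\log\rho_0$, or as $-\log\rho_0$, and which starts at $v$ under $\PP_v$. Put $\zeta:=\min\{m:S_m<0\}$ and $\psi(v):=v+K$. For $v\ge0$, the process $\psi(S_m)\mathbf 1_{\{\zeta>m\}}$ is a supermartingale. In particular, $S$ reaches $[H,\infty)$ before time $\zeta$ with probability at most $\psi(v)/H$.

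We use the following classical bounds, valid for $m,\delta\ge1$ and $v,y\ge0$:
\begin{gather}
\sup_{z\in\mathbb R}\PP_0(S_m\in[z,z+\delta])\le C\delta m^{-1/2},\label{eq:conc}\\
\PP_v(\zeta>m)\le C\psi(v)m^{-1/2},\qquad \PP_0(\zeta>m)\ge cm^{-1/2},\label{eq:surv}\\
\PP_v(\zeta>m,\ S_m\in[y,y+1])\le C\psi(v)\psi(y)m^{-3/2}.\label{eq:local}
\end{gather}
The first follows from the Berry--Esseen theorem, and for the second see \cite{Kozlov} and \cite[XII.7]{Feller}. The third is obtained by applying \eqref{eq:surv} to the first third of the path and to the reversed last third, and \eqref{eq:conc} to the middle third; see also \cite{AS}. Summing \eqref{eq:local} gives, for $r\ge1/2$ and $A\ge0$,
\begin{equation}\label{eq:green}
\sum_{m>r}\EE_v\big[e^{-S_m}\psi(S_m);\ S_m\ge A,\ \zeta>m\big]\le C\psi(v)e^{-A/2}r^{-1/2}.
\end{equation}

\begin{lemma}[Excursions of bounded weight]\label{lem:exc}
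There is a constant $C_0\ge1$ such that, under $\PP_0$:
\begin{enumerate}[label=(\roman*)]
\item for $H\ge1$, with probability at least $c/H$ the walk reaches $[H,\infty)$ before $\zeta$ and within $C_0H^2$ steps, and the sum of $e^{-S_m}$ up to that time is at most $C_0$;
\item for $r\ge1$, with probability at least $cr^{-1/2}$ we have $r<\zeta\le C_0r$ and $\sum_{m<\zeta}e^{-S_m}\le C_0$.
\end{enumerate}
\end{lemma}

On the event in (i) we say that $S$ \emph{climbs} to height $H$.

\begin{proof}
By optional stopping after one positive step, $S$ reaches $[H,\infty)$ before $\zeta$ with probability at least $c/H$. The expectation of the sum on this event is at most
\[ H^{-1}\sum_{m\ge0}\EE_0[e^{-S_m}\psi(S_m);\zeta>m]\le C/H . \]
Also $\PP_0(\zeta>C_0H^2)\le C/(\sqrt{C_0}H)$. For large $C_0$, Markov's inequality gives (i).

For (ii), argue in the same way from \eqref{eq:surv} and the bound $\EE_0[\sum_{m<\zeta}e^{-S_m};\zeta>r]\le Cr^{-1/2}$. In this bound the terms with $m>r/2$ are covered by \eqref{eq:green}. For the others, first apply the Markov property at time $m$ and \eqref{eq:surv}.
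\end{proof}

\begin{lemma}[Confinement]\label{lem:conf}
Let $0<\theta_1<1/\gamma<\theta_2$. There are $c,C>0$ such that, for all large $L$ and all $t\ge0$:
\begin{enumerate}[label=(\roman*)]
\item the probability that $S$ has no rise of size $L$ in its first $tL^2$ steps lies between $ce^{-\theta_2t}$ and $Ce^{-\theta_1t}$;
\item from any starting point, the probability that $S$ makes $tL^2$ visits to $(0,L]$ before visiting $(-\infty,0]$ is at most $Ce^{-\theta_1t}$;
\item from $0$, with probability at least $ce^{-\theta_2t}$, the walk makes $tL^2$ visits to $[-L,0)$ within $C(t+1)L^2$ steps and before going below $-L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be Brownian motion of variance $\sigma^2$, reflected at $0$. The principal Dirichlet eigenvalue of $-\frac{\sigma^2}2\frac{d^2}{dx^2}$ on $(-1,1)$ is $1/\gamma$. We can therefore fix $T$ with two properties. From any starting point, $Y$ stays below $1$ until time $T$ with probability at most $\frac12e^{-\theta_1T}$. From any point of $[0,\frac12]$, it does so and also has $Y_T<\frac12$ with probability at least $3e^{-\theta_2T}$.

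Consider three Markov chains: $S_m-\min_{i\le m}S_i$; the process $L-S$ observed only when $S\le L$; and the process $-S$ observed only when $S<0$. By Donsker's theorem and the continuous mapping theorem, each converges to $Y$ under diffusive scaling by $L$, along any convergent sequence of rescaled starting points. So, for large $L$, a block of $\lceil TL^2\rceil$ steps of each chain satisfies the two bounds above with right sides $e^{-\theta_1T}$ and $2e^{-\theta_2T}$. For the third chain, the number of steps of $S$ in a block, divided by $L^2$, is tight. At the cost of the factor $2$, we may require it to be bounded by a constant. The Markov property at the ends of successive blocks gives the three claims.
\end{proof}

\subsection{Non-degeneracy}

At scale $j$ we use the parameters
\[ H=H_j:=2^j,\quad R:=j^2H^2,\quad \ell:=\lfloor H^2/j^8\rfloor,\quad w:=2\ell,\quad \delta:=\sqrt H . \]
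A \emph{block} is an interval $[i\ell,(i+1)\ell]\subseteq[-2R,2R]$, and a \emph{block value} is the maximum or the minimum of $V$ on a block. Two blocks are \emph{separated} if their indices differ by at least two. This is the case if they contain sites more than $w$ apart.

\begin{lemma}[Non-degenerate potentials]\label{lem:good}
Almost surely, the following hold for all large $j$.
\begin{enumerate}[label=(G\arabic*)]
\item Each of $[-R,0)$ and $(0,R]$ contains at least three $3H$-minima.
\item $V$ oscillates by at most $H/j^2$ on every interval of length $2w$ in $[-2R,2R]$.
\item Moving away from the origin in either direction, $V$ exceeds $H/j^2$ before it reaches $(-\infty,-H/4]$, and goes below $-H/j^2$ before it reaches $[H/4,\infty)$.
\item If $v_1,\ldots,v_4$ are block values, and the block of $v_1$ is separated from those of the others, then $|v_1-v_2|>\delta$ and $|v_1-v_2-v_3+v_4|>\delta$.
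\end{enumerate}
\end{lemma}

\begin{proof}
We check that the probabilities of failure are summable. Disjoint intervals of length $H^2$ independently have probability at least $c$ of containing a site $3H$ below both endpoints, and hence a $3H$-minimum. So (G1) fails with probability at most $Ce^{-cj^2}$. By Azuma's inequality, (G2) fails with probability at most $CR^2e^{-cj^4}$. By optional stopping, (G3) fails with probability at most $C/j^2$.

For (G4), write either signed sum as a function of the increments of $V$. Let the block of $v_1$ have index $i$. The blocks $i-1$ and $i+1$ carry none of the block values, so the sum depends on their increments only through their total increments. These two totals enter linearly, with integer coefficients that differ by one. Hence one coefficient is non-zero. By \eqref{eq:conc}, the sum lies in $[-\delta,\delta]$ with probability at most $C\delta\ell^{-1/2}$. There are at most $C(R/\ell)^4$ choices, so (G4) fails with probability at most $Cj^{44}H^{-1/2}$.
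\end{proof}

\subsection{The potential seen from a valley bottom}

For $x>w$, let $\hat x$ be the first site to the right of $x$ at which $V\ge V(x)+H/2$. Let $B^+_j$ be the set of $x>w$ such that
\[ V\ge V(x)\text{ on }[0,\hat x],\qquad \hat x>x+w,\qquad V\text{ has no rise of size $3H$ on }[0,x]. \]
Let $B_j^-$ be its mirror image, and $B_j:=B_j^+\cup B_j^-$. Two sites of $B_j$ form an \emph{admissible pair} if they lie on opposite sides of the origin, or if they are sites $x<x'$ of $B_j^+$ with $\hat x<x'-w$, or in the mirror image of this situation.

Let $F$ be a non-negative function of $(V(y))_{|y|\le w}$, and let $F_x$ be its value at the path $(V(x+y)-V(x))_{|y|\le w}$. Define a measure $\QQ$, of total mass at most $K^2$, by
\[ \QQ[F]:=\EE\big[F\,\psi(V(-w))\psi(V(w));\ V\ge0\text{ on }[-w,w]\big]. \]
This is a finite-volume substitute for the infinite valley of \cite{Golosov,GPS}.

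\begin{lemma}[Summing over valley bottoms]\label{lem:palm}
There is a constant $C$ such that, for all large $j$ and all $F,F'$,
\[ \EE\sum_{x\in B_j}F_x\le C\,\QQ[F],\qquad \EE\sum_{(x,x')\ \mathrm{admissible}}F_xF'_{x'}\le C\,\QQ[F]\,\QQ[F'] . \]
\end{lemma}

\begin{proof}
Fix $x>w$ and condition on the increments of $V$ in $[x-w,x+w]$. For $x\in B_j^+$ we need $V\ge V(x)$ on this interval. Write $v_\pm=V(x\pm w)-V(x)$. The condition to the right of $x+w$ has probability at most $2\psi(v_+)/H$. Independently, the walk read backwards from $x-w$ must stay non-negative, and have no fall of size $3H$, for $x-w$ steps. The sum over $x$ of the probability of this is at most $\EE_{v_-}\zeta'$, where $\zeta'$ is the first time that $S$ is negative or has made a fall of size $3H$.

We claim that $\EE_v\zeta'\le C\psi(v)H$. From any point, the expected time to make such a fall is at most $CH^2$, by the central limit theorem. This settles the case $v\ge H$. For $v<H$, the walk leaves $[0,H)$ upwards with probability at most $\psi(v)/H$. By optional stopping for $S_m^2-\sigma^2m$, its expected exit time is at most $C\psi(v)H$. The claim follows. The factors $H$ and $1/H$ cancel, and we obtain the first bound.

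For pairs on opposite sides, use the independence of the two half-lines. For pairs $x<x'$ in $B_j^+$, note that $\hat x$ is a stopping time, by which $F_x\mathbf 1_{\{x\in B_j^+\}}$ is determined. Moreover, $x'-\hat x$ belongs to the set $B_j^+$ of the potential restarted at $\hat x$. Apply the strong Markov property and the first bound twice.
\end{proof}

\section{Quenched localisation on $N$ intervals}\label{sec:loc}

In this section $j=j(n)$ is defined by $H_j\le\log n<2H_j$, and $n$ is large enough for (G1)--(G4) to hold. We drop the subscript $n$ from $h_n^\pm$ and $b_n^\pm$, and put $\Delta:=(\log n)^{1/3}$. Thus $h^\pm\in[H/2,3H]$ and $\delta>2\Delta$. By (G1), all the minima and barriers considered below lie in $[-R,R]$.

\subsection{Defining the localisation set}

The \emph{window} of a site $x$ is $W(x):=[x-w,x+w]$. We first localise the walk on
\[ U_n:=W(b^-)\cup W(b^+). \]
Write $b:=b^-$ and $\mathcal V(h^-)=[a^-,a^+)$.

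\begin{lemma}[Geometry of the two valleys]\label{lem:geom}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $h\in\{h^-,h^+\}$, we have $|b(h)|>w$. Also $V>V(b(h))+\delta$ at all sites of $\mathcal V(h)$, and at both of its barriers, outside $W(b(h))$.
\item If $b>0$, then $\max_{[0,b]}V\le V(a^-)-\delta$, and symmetrically if $b<0$.
\item Up to reflection, one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item $V(a^\pm)\ge V(b)+h^+$ and $b^+=b$.
\item $b^+$ is the next $h^-$-minimum to the right of $b$, with $h^-$-valley $[a^+,a')$, and $V(b^+)\le V(b)-\delta$. The heights $V(a^-)-V(b)$, $V(a^+)-V(b^+)$ and $V(a')-V(b^+)$ are at least $h^+$. No rise on $[a^+,b^+]$ exceeds $V(a^+)-V(b)-\delta$.
\end{enumerate}
\item The sites $b^\pm$ belong to $B_j$, and form an admissible pair if they are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G2), sites whose potentials differ by $H/4$ are more than $2w$ apart. In particular, the potential at an $h$-minimum or a barrier is a block value.

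(i) If $|b(h)|\le w$, then $V(b(h))\ge-H/j^2$. So $V$ reaches $H/4$ on the right of the origin without going below $-H/j^2$, contrary to (G3). Next, let $y\notin W(b(h))$ be a site of the valley with $V(y)\le V(b(h))+\delta$. A block containing $y$ lies inside the valley, so its minimum is within $\delta$ of $V(b(h))$. This contradicts (G4).

(ii) If $a^-\ge-w$, then $V\le V(a^-)\le H/j^2$ on $[0,b]$ and $V(b)<-H/4$, contrary to (G3). So $a^-<-w$. Let $z$ maximise $V$ on $[0,b]$, and suppose that $V(z)>V(a^-)-\delta$. Then $z$ lies in a block contained in $[0,b]$, so $V(z)$ is a block value. This contradicts (G4).

(iii) Every $h^+$-minimum is an $h^-$-minimum. Also, extending an interval on one side can move its leftmost maximiser only towards that side. So, if $V(a^\pm)\ge V(b)+h^+$, then $b$ is an $h^+$-minimum whose $h^+$-valley contains $[a^-,a^+)$. This is case (I).

Otherwise, up to reflection, $D:=V(a^+)-V(b)\in[h^-,h^+)$. Let $b'$ be the next $h^-$-minimum to the right, with $h^-$-valley $[a^+,a')$. Each of $V(a^-)-V(b)$, $V(a^+)-V(b')$ and $V(a')-V(b')$ is at least $h^->D-\delta$, and differs from $D$ by more than $\delta$, by (G4). Hence each exceeds $D+\delta>h^+$. In particular, $V(b')<V(b)-\delta$ and $V(a^-)>V(a^+)$. Thus $b'$ is an $h^+$-minimum, $b$ is not, and the $h^+$-valley of $b'$ contains $[a^-,a')$. So $b^+=b'$.

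Let $V(z)-V(y)$ be the largest rise on $[a^+,b']$. It is less than $h^-\le D$, by Lemma~\ref{lem:shape}. Suppose that it exceeds $D-\delta$. The site $y$ minimises $V$ on $[a^+,z]$, and $z$ maximises $V$ on $[y,b']$. By (G2), both are more than $2w$ from the ends of these intervals. So $V(y)$ and $V(z)$ are block values, and (G4) with $v_1=V(b)$ is contradicted.

(iv) Membership of $B_j$ follows from (i), (G2) and Lemma~\ref{lem:shape}. If $b^-\ne b^+$, the barrier between them is at least $H/2$ above both and more than $2w$ from both. This gives admissibility.
\end{proof}

\subsection{Localisation on the localisation set}

\begin{proposition}\label{prop:loc}
Almost surely, for all large $n$,
\begin{equation}\label{eq:out}
P_\omega(X_s\notin U_n)\le CR^2e^{-\Delta}\,n/s,\qquad1\le s\le n .
\end{equation}
Moreover, $\nu_n(U_n)\to1$ almost surely.
\end{proposition}

\begin{proof}
Suppose that $b>0$; the other case is symmetric. By \eqref{eq:ruin} and Lemma~\ref{lem:geom}(ii),
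\begin{equation}\label{eq:dir}
P_\omega(\tau_{a^-}<\tau_b)\le CRe^{-\delta}.
\end{equation}
By \eqref{eq:exit} and Lemma~\ref{lem:shape}(ii), $E_\omega(\tau_{a^-}\wedge\tau_b)\le CR^2e^{h^-}=CR^2ne^{-\Delta}$. So $P_\omega(\tau_b>s)$ satisfies the bound in \eqref{eq:out}. By the strong Markov property, it remains to bound $P^b_\omega(X_t\notin U_n)$ for $t\le n$.

In case (I), \eqref{eq:rev} and Lemma~\ref{lem:geom}(i) give
\begin{equation}\label{eq:stay}
P^b_\omega(X_t\notin W(b))\le P^b_\omega(\tau_{a^-}\wedge\tau_{a^+}\le n)+\sum_{y\in[a^-,a^+]\setminus W(b)}\frac{\mu(y)}{\mu(b)}\le Ce^{-\Delta}+CRe^{-\delta}.
\end{equation}
In case (II), the same bound holds for the walk started at $b^+$ and the window $W(b^+)$. This deals with the event $\{\tau_{b^+}\le t\}$. It also holds for the probability that the walk from $b$ hits $a^-$ by time $n$, or lies in $[a^-,a^+]\setminus W(b)$ at time $t$. What remains is controlled by \eqref{eq:killed}, \eqref{eq:ruin} and the bound on rises in case (II):
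\[ P^b_\omega(a^+<X_t<b^+,\ \tau_{b^+}>t)\le C\sum_{a^+<y\le z<b^+}e^{V(b)-V(y)}e^{V(z)-V(a^+)}\le CR^2e^{-\delta}. \]
This proves \eqref{eq:out}, and hence $q_n(U_n)\to1$.

For the occupation measure, let $n_k=\lceil e^{\sqrt k}\rceil$. As $n$ ranges over $[n_k,n_{k+1})$, there are at most $Ck^3$ distinct sets $U_n$. By \eqref{eq:out}, the expected time spent outside any one of them before time $n_k$ is at most $n_k\exp(-k^{1/7})$ for large $k$. By Markov's inequality and the Borel--Cantelli lemma, eventually each of these times is at most $n_k/k$. Since $n_{k+1}/n_k\to1$, we obtain $\xi_n(U_n)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By (G2), Lemma~\ref{lem:leq} applies to the two windows, which are equal or disjoint. By Lemma~\ref{lem:geom}(i), $\|\pi_{n,W(b^\pm)}-\pi_n^\pm\|\le CRe^{-\delta}$. Together with Proposition~\ref{prop:loc}, this proves the theorem with $\alpha_n=\nu_n(W(b))$.

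It remains to evaluate $q_n(W(b))$ in case (II). Write $W=W(b)$ and
\[ Z:=\sum_{y\in W}e^{-V(y)},\qquad \Omega:=\sum_{b\le z<b^+}e^{V(z)},\qquad \lambda:=\frac1{Z\Omega}\le Ce^{-h^-}. \]
Let $\varphi(x):=P^x_\omega(\tau_b<\tau_{b^+})$ and $g_s:=E_\omega\varphi(X_s)$. By \eqref{eq:ruin} and (G2), $\varphi=1-o(1)$ on $W$ and $\varphi=o(1)$ on $W(b^+)$. By \eqref{eq:dir} and its mirror image, $g_0=1-o(1)$. The function $\varphi$ is harmonic off $\{b,b^+\}$, and a direct computation gives
\[ g_{s+1}-g_s=-\lambda\Big(\frac{Zq_s(b)}{\mu(b)}-\frac{Zq_s(b^+)}{\mu(b^+)}\Big). \]
Here $Z/\mu(b)\le Cw$ and $Z/\mu(b^+)\le Cwe^{-\delta}$, so in particular $g_{s+1}-g_s=o(1)$. By Lemma~\ref{lem:geom}(i), both $\mu(W\cap\Z_s)$ and $\frac12\mu(\mathcal V(h^-))$ equal $(1+o(1))Z$.

Now let $ne^{-\Delta/2}\le s\le n$. By \eqref{eq:out}, $g_s=q_s(W)+o(1)$. By Lemma~\ref{lem:leq}, $Zq_s(b)/\mu(b)$ equals $q_s(W)+o(1)$ if $s$ has the parity of $b$; otherwise it is zero. Therefore
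\[ g_{s+2}=(1-\lambda)g_s+\lambda\eps_s,\qquad 0\le s\le n-2, \]
where $\eps_s=o(1)$ uniformly for $s\ge ne^{-\Delta/2}$, and $|\eps_s|\le Cw$ for all $s$. When we solve this recursion, the terms with $s<ne^{-\Delta/2}$ contribute at most $Cwe^{-\Delta/2}\lambda ne^{-\lambda n/4}=o(1)$. Hence $g_n=e^{-\lambda n/2}+o(1)$. Since $t_n=(2+o(1))/\lambda$, the result follows.
\end{proof}

\subsection{The size of the localisation set}

For $x\in\{b^-,b^+\}$, give a site $y\in W(x)$ the \emph{height} $V(y)-V(x)$ and the \emph{weight} $e^{-(V(y)-V(x))}$. The total weight of the window is at least one. Neighbouring sites have comparable weights, so
\begin{equation}\label{eq:weight}
\pi_{n,W(x)}(D)\le C\,\frac{\text{weight of }D}{\text{weight of }W(x)},\qquad D\subseteq W(x).
\end{equation}
It therefore suffices to cover most of the weight in each window. Put $r_j:=r(\lceil e^{H_j}\rceil)$, so that $r_{j(n)}\le r(n)$. Since $r$ is monotone, the series in \eqref{eq:N} converges if and only if $\sum_jr_j^{-(m-1)/2}$ does.

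\begin{proof}[Proof of Theorem~\ref{thm:N}(i)]
Fix $\eps>0$ and write $r=r_j$. Consider the weights $e^{-V(y)}$ on $[-w,w]$. Let $\chi$ be the least $k\ge0$ such that $[-r/2,r/2]$, together with some $k$ further intervals of length $r$, leaves uncovered a weight less than $\eps$.

Suppose that $\chi\ge k\ge1$. For $i\le k$ and any $y_1,\ldots,y_{i-1}$, the sites at distance more than $r/2$ from all of $0,y_1,\ldots,y_{i-1}$ have weight at least $\eps$. Hence
\[ \sum_{y_1,\ldots,y_k}\ \prod_{i=1}^ke^{-V(y_i)}\ge\eps^k, \]
where the sum is over tuples in $[-w,w]$ such that $0,y_1,\ldots,y_k$ are pairwise more than $r/2$ apart. To bound the $\QQ$-integral of this sum, order the points on each side of the origin. By the supermartingale property, $\psi(V(\pm w))$ may be replaced by the value of $\psi$ at the outermost point on that side. Then apply \eqref{eq:green} once for each point, working inwards. This gives
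\[ \QQ(\chi\ge k)\le Cr_j^{-k/2},\qquad0\le k\le N-1 . \]

By Lemma~\ref{lem:palm}, the probability that $\chi_x\ge N-1$ for some $x\in B_j$, or that $\chi_x+\chi_{x'}\ge N-1$ for some admissible pair, is at most
\[ C\,\QQ(\chi\ge N-1)+C\sum_{k=0}^{N-1}\QQ(\chi\ge k)\,\QQ(\chi\ge N-1-k)\le Cr_j^{-(N-1)/2}. \]
This is summable. By Lemma~\ref{lem:geom}(iv), eventually at most $2+(N-2)$ intervals cover all but weight $2\eps$ of the windows. Let $\Gamma_n$ be a union of $N$ intervals of length $r(n)$ that minimises the uncovered weight. This weight tends to zero almost surely, and \eqref{eq:loc} follows from \eqref{eq:weight} and the proof of Theorem~\ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}(iii)]
Let $d^+(h)$ and $d^-(h)$ be the numbers of steps needed for $V(\cdot)$ and $V(-\,\cdot)$, respectively, to make a rise of size $h$. By Lemma~\ref{lem:shape}(ii), both $b^-$ and $b^+$ lie in $[-d^-(h^+),d^+(h^+)]$. By independence and Lemma~\ref{lem:conf}(i), for each $\theta<1/\gamma$ and large $h$,
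\[ \PP\big(d^-(h)+d^+(h)>th^2\big)\le Ce^{-\theta t},\qquad t\ge0 . \]
Apply the Borel--Cantelli lemma along $h=(1+\eta)^k$, use monotonicity in $h$, and let $\eta\downarrow0$ and $\theta\uparrow1/\gamma$. This gives $d^-(h)+d^+(h)\le(\gamma+o(1))h^2\log\log h$ almost surely. Since $w=o(r_c(n))$, the set $U_n$ has diameter at most $(1+o(1))r_c(n)$. Now apply Proposition~\ref{prop:loc}.
\end{proof}

In counting sites, there is the difficulty that the lowest levels of a valley may contain too few sites to dominate its weight. We therefore measure heights from the first level that is well populated.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:sites}]
Fix $\theta<1/\gamma$ and $\eta>0$. By Lemma~\ref{lem:conf}(ii), there are $C_1\ge2$ and $L_0$ with the following property. For $L\ge L_0$, and from any starting point, the number $Y$ of visits to $(y,y+L]$ before the first visit to $(-\infty,y]$ satisfies $\EE e^{\theta Y/L^2}\le C_1$. Set
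\[ m:=\Big\lceil\frac{\eta\log j}{4\log C_1}\Big\rceil,\qquad A:=\lceil6\log j\rceil,\qquad z_j:=\Big\lceil\frac{(1+2\eta)\log j}{\theta}\Big\rceil . \]
Let $\Lambda(y)$ be the number of sites of $[-w,w]$ at which $V\le y$. Let $y_*$ be the largest integer in $[-1,A]$ with $\Lambda(y_*)<m$; under $\QQ$ it exists, since $\Lambda(-1)=0$. For integers $L\in[L_0,A+1]$, put
\[ Y_L:=L^{-2}\big(\Lambda(y_*+L)-m\big)_+ . \]

By the strong Markov property, $S$ makes $t$ visits to $(y,y+L]$ before its $m$th visit to $(-\infty,y]$ with probability at most $C_1^me^{-\theta t/L^2}$. At the $t$th visit, $\psi(S)\le\psi(y+L)$. Use the supermartingale property at this stopping time on each side of the origin, and sum over the ways of dividing $t$ visits between the two sides. We obtain
\[ \QQ\big(\Lambda(y)<m,\ \Lambda(y+L)\ge m+t\big)\le(t+1)\,\psi(y+L)^2\,C_1^{2m}e^{-\theta t/L^2}. \]
Summing over the possible values of $y_*$ gives
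\[ \QQ(Y_L\ge z)\le(\log j)^CC_1^{2m}e^{-\theta z},\qquad0\le z\le z_j . \]
We apply Lemma~\ref{lem:palm} and sum over $L$. The probability that, for some $L$, the value of $Y_L$ at a site of $B_j$, or the sum of its values at an admissible pair, exceeds $z_j+1$ is at most
\[ (\log j)^CC_1^{4m}e^{-\theta z_j}\le(\log j)^Cj^{-1-\eta}. \]
Also, by \eqref{eq:green} and Markov's inequality, the $\QQ$-measure of the event that the sites above height $A$ have weight more than $1/j$ is at most $Cje^{-A/2}\le Cj^{-2}$. So, almost surely, neither event occurs for the windows of $b^\pm$ when $j$ is large.

Fix $L\ge L_0+K$. In each window, select the sites of $\Z_n$ with height at most $y_*+L-K$. Their neighbours in the window have height at most $y_*+L$. So the total number of selected sites is at most
\[ p^{-1}\big(2m+L^2(z_j+1)\big)+2 . \]
In each window, the sites of height more than $y_*+L-K$ have weight at most
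\[ \frac1j+\sum_{L'=L-K+1}^{A+1}\Lambda(y_*+L')e^{-(y_*+L'-1)}\le\frac1j+CL^2e^{-L}e^{-y_*}\log j . \]
If $y_*=A$, only the term $1/j$ is needed. If $y_*<A$, then $\Lambda(y_*+1)\ge m$, so the window has weight at least $ce^{-y_*}\log j$. By \eqref{eq:weight}, the selected sites have $\nu_n$-mass at least $1-CL^2e^{-L}-o(1)$, with $C$ independent of $L$.

As $\eps\downarrow0$, we can choose $L\sim\log(1/\eps)$ with $CL^2e^{-L}<\eps$. Since $\log j\sim\LLL n$, the upper limit in the theorem is at most $(1+2\eta)/(p\theta)$. Now let $\eta\downarrow0$ and $\theta\uparrow1/\gamma$.

Finally, suppose that $k(n)/\LLL n\to\infty$. Let $\Gamma_n$ consist of the $\lfloor k(n)/2\rfloor$ lowest sites of $\Z_n$ in each window, or all of them if there are fewer. For every fixed $L$, this set eventually contains the selected sites. So \eqref{eq:loc} holds.
\end{proof}

\section{Most favoured intervals and sites}\label{sec:fav}

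We now prove the lower bounds. As in \cite[Section 5]{CM}, we define a favourable event, show that it allows the mass to be balanced at a suitable time, and show that it occurs infinitely often. We do this once for an arbitrary pattern at the bottom of the valley, and then choose the pattern in two ways.

\subsection{Defining the favourable event}

A \emph{pattern} consists, for each $j$, of a stopping time $s_j$ for $(V(x))_{x\ge0}$ and an event $E_j$ determined by $V$ on $[0,s_j]$. We require that, for some constant $L$ and all large $j$,
\[ s_j\le j^4\quad\text{and}\quad-L\le\min_{[0,s_j]}V<0\qquad\text{on }E_j . \]
The pattern \emph{occurs on} $[x,x']$ if $V(x+\cdot)-V(x)$ satisfies $E_j$, with $s_j=x'-x$.

Let $H=H_j$, and let $x_j^-<0<x_j^+$ be the sites nearest to the origin on each side at which $|V|\ge H$. A site $x$ with $x-x_j^+\in[2C_0H^2,3C_0H^2]$ is \emph{favourable} if the following hold, where $v:=V(x)$.
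\begin{enumerate}[label=(F\arabic*)]
\item The pattern occurs on some interval $[x,x']$.
\item Both $V(x-\cdot)-V(x)$ and $V(x'+\cdot)-V(x')$ climb to height $H$, in the sense of Lemma~\ref{lem:exc}. We write $J=[z^-,z^+]$ for the interval between the ends of the two climbs.
\item $H/2\le V-v\le12H$ on $[x_j^+,z^-]$, and $V(x_j^+)-v\ge10H$.
\item To the right of $z^+$, the function $V-v$ reaches $30H$ before going below $H/2$. It then goes below $-H$ before exceeding $31H$.
\end{enumerate}
Let $\mathcal E_j$ be the event that a favourable site exists and that, to the left of $x_j^-$, the potential reaches $30H$ before going below $-2H$. On this event $-13H-K\le v\le-9H+K$. By (F2),
\begin{equation}\label{eq:flank}
\sum_{y\in J\setminus[x,x']}e^{-V(y)}\le C_0\big(e^{-V(x)}+e^{-V(x')}\big).
\end{equation}
Moreover, $[x,x']$ is at distance at least $H/K$ from the ends of $J$.

\subsection{Balanced localisation on the favourable event}

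\begin{proposition}\label{prop:bal}
Fix $\alpha\in[0,1]$. Almost surely, for every large $j$ such that $\mathcal E_j$ holds, there is a time $n$ with $20H\le\log n\le41H$ and
\[ \big\|\nu_n|_J-\alpha\,\pi_{n,J}\big\|=o(1)\qquad(j\to\infty). \]
\end{proposition}

\begin{proof}
Let $b$ be the leftmost minimiser of $V$ on $[x,x']$, so that $v-L\le V(b)<v$. To the left of $b$, the potential stays above $V(b)$ until it reaches $30H$. To the right, it stays at least $V(b)$ until it reaches $v+30H$. Also $V<V(b)+16H$ on $[0,b]$. By Lemma~\ref{lem:shape}(iii), $b(h)=b$ for $16H\le h\le29H$.

At time $n_1:=\lceil e^{20H}\rceil$, both windows are therefore centred at $b$. By (G2), they lie inside $J$. Proposition~\ref{prop:loc} gives $\nu_{n_1}(J)=1-o(1)$.

Let $n_2$ be the first integer after $e^{40H}$ with the parity of $n_1$. At that time, both windows are centred at $32H$-minima. Suppose that one of them, with centre $y$, meets $J$. Then $V(y)\ge v-H/2$ by (G2). By (F4), to the right of $y$ the potential goes below $V(y)$ before it has risen by $32H$. This is a contradiction, so $\nu_{n_2}(J)=o(1)$.

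Since $\|\nu_{n+2}-\nu_n\|\to0$, some $n\in[n_1,n_2]$ satisfies $\nu_n(J)=\alpha+o(1)$. Finally, $|J|\le CH^2$, and $V$ oscillates by at most $2H\le\frac1{10}\log n$ on $J$. So Lemma~\ref{lem:leq} applies.
\end{proof}

\subsection{The favourable event occurs infinitely often}

\begin{proposition}\label{prop:io}
If $\sum_j\PP(E_j)=\infty$, then almost surely $\mathcal E_j$ occurs infinitely often.
\end{proposition}

\begin{proof}
Let $\mathcal F_j$ be generated by the potential on $[x_j^-,x_j^+]$. The conditions in $\mathcal E_j$ are met before $|V|$ reaches $32H$ on either side, so $\mathcal E_j\in\mathcal F_{j+5}$. We show that $\PP(\mathcal E_j\mid\mathcal F_j)\ge c\,\PP(E_j)$ for large $j$. The claim then follows from L\'evy's conditional Borel--Cantelli lemma, applied along a residue class modulo $5$ on which the series diverges.

Condition on $\mathcal F_j$. The requirement on the left has probability at least $c$, independently of the right side. For a fixed $x$ in the allowed range, the paths read backwards and forwards from $x$ are independent. Each climb has probability at least $c/H$, by Lemma~\ref{lem:exc}. After the backward climb, between $C_0H^2$ and $3C_0H^2$ steps remain, so (F3) has conditional probability at least $c$ by Donsker's theorem. The same holds for (F4), by optional stopping. Hence $x$ is favourable with probability at least $c\,\PP(E_j)/H^2$, and the expected number of favourable sites is at least $c\,\PP(E_j)$.

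It remains to show that the number of favourable sites is bounded. Let $y$ be the rightmost one, and $x<y$ another. On $[x_j^+,y]$ we have $V(y)\le V\le V(y)+12H$. So $V(x)\ge V(y)$, and $y$ comes before the site in (F4) at which $V$ reaches $V(x)+30H$. It follows that $V(y)\ge V(x)-L$. By (F3) for $y$, the site $x$ lies in the backward climb from $y$. It contributes at least $e^{-L}$ to a sum that is at most $C_0$. Hence there are at most $1+C_0e^L$ favourable sites.
\end{proof}

\subsection{Choosing the pattern}

By Theorem~\ref{thm:N}(i), $\liminf M_n(k)\ge k/N$. So only the opposite inequality in Theorem~\ref{thm:fav} needs proof.

\begin{proof}[Proof of Theorem~\ref{thm:fav} when $N\ge3$]
Let $m=N-1$ if $N<\infty$, and let $m\ge2$ be arbitrary otherwise. Then $\sum_jr_{j+6}^{-(m-1)/2}=\infty$. This remains true if we keep only those $j$ with $r_{j+6}\le j^3$; for the others we set $E_j=\emptyset$. Fix $\eps\in(0,1/2)$. The pattern will consist of $m$ nearly identical dips, joined by long excursions.

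Let $G$ be the closed subgroup of $\mathbb R$ generated by the support of $\log\rho_0$. A centred random walk is recurrent \cite{CF}, so from any point of $G$ it visits every neighbourhood of $0$. By compactness, there is $k_0$ such that, from any point of $G\cap[-3K,3K]$, it visits $(-\eps,\eps)$ within $k_0$ steps with probability at least $1/2$.

Choose points $-d<0<d'$ in the support of $\log\rho_0$, and a large integer $k_1$. Let $\phi$ be the path that starts at $0$, makes $k_1$ steps of size $-d$, and then makes $\lceil k_1d/d'\rceil$ steps of size $d'$. Its weight $D:=\sum_ie^{-\phi(i)}$ is at least $e^{k_1d}$. Starting at a level in $(-\eps,\eps)$, we ask $V$ to do the following, in order.
\begin{enumerate}[label=(\alph*)]
\item Make a \emph{dip}, that is, follow the path $\phi$ to within $2\eps$.
\item Make an excursion above its current level as in Lemma~\ref{lem:exc}(ii), with $r=r_{j+6}$. This ends in $[-3K,3K]$.
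\item Return to $(-\eps,\eps)$ within $k_0$ steps, stopping at the first such visit.
\end{enumerate}
The event $E_j$ is that this cycle is completed $m-1$ times and is followed by a final dip. Stages (a) and (c) have conditional probability at least $c$, so
\[ \PP(E_j)\ge c\,r_{j+6}^{-(m-1)/2}. \]
The total length is at most $Cj^3$, and the minimum is bounded below by a constant. So this is a pattern, and Proposition~\ref{prop:io} applies.

Measure weights relative to the starting level $v$. On $\mathcal E_j$, each dip has weight between $e^{-2\eps}D$ and $e^{2\eps}D$. By \eqref{eq:flank} and the construction, the rest of $J$ has weight bounded by a constant that does not depend on $k_1$. The $\mu$-mass of the sites of $\Z_n$ in an interval is $2/p$ times its weight, up to boundary terms. So, if $k_1$ is large enough, each dip has $\pi_{n,J}$-mass $1/m+O(\eps)$, and the rest of $J$ has mass $O(\eps)$.

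Apply Proposition~\ref{prop:bal} with $\alpha=m/(m+1)$. At the resulting time $n$, each dip has $\nu_n$-mass $1/(m+1)+O(\eps)$, and so does the complement of $J$. Moreover $r(n)\le r_{j+6}\le j^3$. Hence an interval of length $r(n)$ meets at most one of these $m+1$ sets. It follows that
\[ \liminf_{n\to\infty}M_n(k)\le\frac k{m+1}+O(\eps). \]
Let $\eps\downarrow0$, and then $m\to\infty$ if $N=\infty$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:sites}]
Fix $\theta>1/\gamma$, $\eta\in(0,1)$ and a large $L$. Put $t:=\lceil\theta^{-1}L^2\log j\rceil$. Let $E_j$ be the event in Lemma~\ref{lem:conf}(iii) that $V$ makes $t$ visits to $[-L,0)$, and let $s_j$ be the time of the last of these. Then $\PP(E_j)\ge c/j$, and $s_j\le Ct$ on $E_j$, with $C$ independent of $L$. Propositions~\ref{prop:io} and~\ref{prop:bal} apply, and we take $\alpha=1$.

On $\mathcal E_j$, \eqref{eq:flank} gives $\mu(J)\le Cte^Le^{-v}$. At least $t/p$ sites of $J\cap\Z_n$ satisfy $\mu\ge e^{-v}$, since each visit $y$ contributes $e^{-V(y)}$ to both $\mu(y)$ and $\mu(y+1)$. So, at the time $n$ given by Proposition~\ref{prop:bal},
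\begin{equation}\label{eq:miss}
|\Gamma|\le(1-\eta)t/p\quad\Longrightarrow\quad\nu_n(\Gamma^c)\ge c\,\eta e^{-L}-o(1),
\end{equation}
with $c$ independent of $L$. As $\eps\downarrow0$, we can choose $L\sim\log(1/\eps)$ with $c\,\eta e^{-L}>\eps$. Since $\log j\sim\LLL n$, the lower limit as $\eps\downarrow0$ in the theorem is at least $(1-\eta)/(p\theta)$. Now let $\eta\downarrow0$ and $\theta\downarrow1/\gamma$.

Finally, suppose that $k(n_i)\le B\LLL n_i$ for some $B$ and some $n_i\to\infty$. Keep the pattern only for $j$ in the union of the intervals $[j(n_i)/2,\,j(n_i)-6]$. The sum of $1/j$ over this set diverges. For large $j$ in it, monotonicity gives $k(n)\le2B\log j$ whenever $\log n\le41H_j$. Taking $L$ large in \eqref{eq:miss}, we see that infinitely often every set of at most $k(n)$ sites misses a fixed positive mass.
\end{proof}

\subsection{Two distant valleys}

It remains to treat $N=2$. Here $r(n)$ may be nearly as large as $r_c(n)$, so we need two consecutive valleys that are exceptionally far apart.

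\begin{proof}[Proof of Theorem~\ref{thm:fav} when $N=2$]
Fix a small $\eta>0$, and put
\[ h=h_i:=\lceil\exp(i^{1+\eta})\rceil,\qquad y:=\lceil h_{i-1}^2(\log i)^2\rceil,\qquad t:=\lfloor(1-30\eta)\gamma h^2\log i\rfloor . \]
Then $y=o(h^2)$. By the law of the iterated logarithm, $\max_{[-y,y]}|V|=o(h)$ almost surely. Let $\mathcal A_i$ be the event that:
\begin{enumerate}[label=(\alph*)]
\item on $[-y-h^2,-y]$, the function $V-V(-y)$ is within $\eta h$ of the linear function going from $3h$ to $0$;
\item on $[y,y+3h^2]$, the function $V-V(y)$ is within $\eta h$ of the piecewise linear function with values $0,-h/2,h/2,-h$ at $y,y+h^2,y+2h^2,y+3h^2$;
\item over the next $t$ steps, $V$ has no rise of size $(1-10\eta)h$;
\item over the next $h^2$ steps, $V$ decreases linearly by $2h$, up to an error of $\eta h$.
\end{enumerate}
For large $i$ these events involve disjoint sets of increments, so they are independent. By Donsker's theorem and Lemma~\ref{lem:conf}(i) with $\theta_2=(1+\eta)/\gamma$, we have $\PP(\mathcal A_i)\ge c/i$, because $(1+\eta)(1-30\eta)<(1-10\eta)^2$. Hence $\mathcal A_i$ occurs infinitely often.

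On $\mathcal A_i$, let $b$ be the leftmost minimiser of $V$ on $[0,y+2h^2]$. It is the only $(1-4\eta)h$-minimum in $I:=[-y-h^2,\,y+3h^2+t]$. Indeed, moving towards $b$ from any other site of $[-y-h^2,y+2h^2]$, the potential rises by less than $h/2$ before reaching $b$. Moving right from any later site of $I$, it goes below its starting value before rising by $(1-5\eta)h$, by (b)--(d).

For $(1-4\eta)h\le h'\le2h$, the site $b(h')$ cannot lie to the left of $I$, by (a) and Lemma~\ref{lem:shape}(ii). So it is either $b$ or a site to the right of $I$. By (b) and Lemma~\ref{lem:shape}(iii), it is $b$ if $h'\le(1-3\eta)h$. If $h'\ge(1+3\eta)h$, then $b$ is not an $h'$-minimum, so $b(h')$ lies to the right of $I$.

Now let $\log n$ increase from $(1-\frac72\eta)h$ to $(1+4\eta)h$. Each window is centred at $b$ or to the right of $I$ throughout. By Proposition~\ref{prop:loc}, the mass of $(-\infty,y+4h^2]$ passes from $1-o(1)$ to $o(1)$. By Lemma~\ref{lem:leq}, at some time it equals $\frac12+o(1)$. At that time, two windows at distance at least $t-O(h^2)$ each carry mass $\frac12+o(1)$. Also
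\[ r_c(n)\le(1+4\eta)^2(1+\eta+o(1))\gamma h^2\log i . \]
Since $\limsup r(n)/r_c(n)<1$, for small enough $\eta$ no interval of length $r(n)$ meets both windows. Hence $\liminf M_n(1)\le1/2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:fav}, and with it the proof of Theorem~\ref{thm:N}(ii).

\end{document}
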